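\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pa}{\mathcal{P}^{\text{\rm !`}}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\cc}{\circledcirc}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theomain}{Theorem 3}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{\sc Remark}
\newtheorem*{remarks}{\sc Remarks}

\begin{document}

\title{A short proof of homotopy transfer by gauge action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Shadrin and Vallette obtained the Homotopy Transfer Theorem from two explicit gauge transformations, which confine respectively the output and the inputs of a homotopy algebra structure to a deformation retract. We give a short proof of their theorem, for every Koszul operad and with the same formulae. One identity, involving the commutator of the codifferential with the contracting homotopy, replaces the combinatorics of levelled trees. No perturbation lemma is used. We also give brief proofs of their theorems on the gauge group of a pre-Lie algebra, on the Deligne groupoid, and on gauge triviality.
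\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Since the work of J.~Stasheff, J.M.~Boardman, R.~Vogt and T.~Kadeishvili, it has been understood that an algebraic structure can be carried along a homotopy equivalence, provided that its relations are only required to hold up to coherent homotopies. For algebras over a Koszul operad $\cP$, this principle is the Homotopy Transfer Theorem \cite[Chapter~10]{LV}.

\smallskip

V.~Dotsenko, S.~Shadrin and B.~Vallette \cite{DSV} explained it by deformation theory. A $\cP_\infty$-algebra structure on a chain complex $(V,d)$ is a square-zero element $\alpha=d+\ba$ of a pre-Lie algebra, and the gauge group of this algebra has an explicit product $\cc$. Given a contraction $(i,p,h)$ of $V$ onto $H$, with projector $\pi=ip$, they define two gauge elements $\Phi$ and $\Psi$ by fixed point equations. Their main theorem \cite[Section~8: Propositions~8 and~10, Theorem~5]{DSV} is the following statement.

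\begin{theomain}
The gauge elements $\Phi^{-1}$ and $\Psi$ send $\alpha$ to $d+\pi\cc\ba\cc\Phi$ and to $d+\ba\cc\Phi\cc\pi$ respectively. These two structures induce the same $\cP_\infty$-algebra structure on $H$. The maps $i_\infty=\Phi\cc i$ and $p_\infty=p\cc\Psi$ are $\infty$-quasi-isomorphisms between it and $\alpha$, and $p_\infty\cc i_\infty=\id_H$.
\end{theomain}

The difficulty lies with $\Psi$. It is built from the symmetrized extension $S$ of $h$ to the cofree coalgebra, and $S$ is not a coderivation. In \cite[Lemmas~6 and~7, Appendix~A]{DSV}, this is overcome by a quadratic relation for $S$ derived from two binomial identities, an induction on levelled trees, and a weighted count of the levelizations of a forest.

\smallskip

Other proofs are known for the assertion about $p_\infty$. Berglund \cite{Ber} shows that $S$ is a pseudo-derivation and develops a perturbation lemma for such maps. For $L_\infty$-algebras, Bandiera \cite{Ban20} combines the perturbation lemma with cumulants and Koszul brackets, while Esposito--Kraft--Schnitzer \cite{EKS20,EKS22} remove obstructions one arity at a time. The gauge statement is closest to the work of Chuang--Lazarev \cite{CL}, who prove its analogue for linear operators. To pass from there to homotopy algebras, they need a multiplicative perturbation lemma, which they establish in the associative case.

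\smallskip

The proof given here uses no rule for the coproduct of $S$ and no perturbation lemma. We consider instead the commutator $[\alpha,h]$, which does act as a coderivation. A two-line computation gives
$$\boxed{\Psi\star[\alpha,h]=dh+h\alpha}\ .$$
It follows that the difference between the two sides of the desired formula vanishes on the image of this coderivation. It also vanishes on the image of the coalgebra morphism defined by $i_\infty$. These two images span the coalgebra, and the theorem follows.

\smallskip

We rely on no result of \cite{DSV}. We therefore also prove the three theorems displayed in the introduction of that paper: the description of the gauge group, that of the Deligne groupoid, and the criterion for gauge triviality. They are Theorems~\ref{thm:group}, \ref{thm:deligne} and~\ref{thm:trivial} below.

\subsection*{Layout.} Section~\ref{sec:prelie} integrates pre-Lie algebras, and Section~\ref{sec:operad} specializes to homotopy algebras. Section~\ref{sec:htt} contains the new argument and the proof of the main theorem. Section~\ref{sec:trivial} applies it to gauge triviality.

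\subsection*{Convention.} The ground field has characteristic zero, differentials have degree $-1$, and commutators are graded. Operadic terminology follows \cite{LV}.

\section{Gauge group of a pre-Lie algebra}\label{sec:prelie}

In this section, we read off the gauge group and its action from the operators of right multiplication.

\medskip

Let $A=\prod_{w\ge0}A^{(w)}$ be a graded pre-Lie algebra whose product $\star$ adds the weights $w$, with a left unit $1\in A^{(0)}$. Let $g_0$ be the degree $0$ part of $\prod_{w\ge1}A^{(w)}$. The \emph{gauge group} is $g_0$ with the Baker--Campbell--Hausdorff product, and $\lambda\in g_0$ acts on $A$ by $e^{\ad_\lambda}$. All the series below are finite in each weight.

We put $aR_x:=a\star x$, writing these operators to the right of their argument. The pre-Lie identity and the unit axiom read
\begin{equation}\label{eq:R}
R_{[x,y]}=[R_x,R_y]\ ,\qquad 1R_x=x\ .
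\end{equation}
The \emph{pre-Lie exponential} of $\lambda\in g_0$ is $e^\lambda:=1\exp(R_\lambda)$. For $w\geq1$, its component of weight $w$ is $\lambda_{(w)}$ plus an expression in the lower components of $\lambda$. It is therefore a bijection from $g_0$ onto $\mathrm{G}:=1+g_0$.

For $a\in A$ and $b,b_j,c\in g_0$, the \emph{symmetric braces} and the \emph{circle product} are given by $\{a;\}:=a$ and
\begin{align*}
\{a;b_1,\dots,b_n,c\}&:=\{a;b_1,\dots,b_n\}\star c-\sum_{j=1}^n\{a;b_1,\dots,b_j\star c,\dots,b_n\}\ ,\\
a\cc(1+b)&:=\sum_{n\ge0}\frac1{n!}\{a;b^n\}\ ,
\end{align*}
where $b^n$ stands for $n$ copies of $b$. We recall why the map $B_n=\{a;-,\dots,-\}$ is symmetric \cite{OG}. By \eqref{eq:R}, the space $\Hom(g_0^{\otimes n},A)$ is a right module over the Lie algebra $g_0$, and the recursion says that $B_{n+1}(-,c)=B_n\cdot c$. Hence $B_{n+2}(-,b,c)=(B_n\cdot b)\cdot c-B_n\cdot(b\star c)$ is symmetric in $b$ and $c$. Since the action preserves symmetric maps, full symmetry follows by induction.

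\begin{proposition}\label{prop:flow}
For all $a\in A$ and $\lambda\in g_0$, we have $a\cc e^\lambda=a\exp(R_\lambda)$.
\end{proposition}

\begin{proof}
Put $b(s)=e^{s\lambda}-1$ and $y(s)=a\cc(1+b(s))$. In each weight these are polynomials in $s$, and $b'=\lambda+b\star\lambda$. The symmetry of the braces and their recursion give
$$y'=\sum_{n\ge0}\frac1{n!}\{a;b^n,b'\}
=\sum_{n\ge0}\frac1{n!}\Big(\{a;b^n,\lambda\}+n\{a;b^{n-1},b\star\lambda\}\Big)=y\star\lambda\ .$$
Since $y(0)=a$, Taylor's formula yields $y(1)=a\exp(R_\lambda)$.
\end{proof}

\begin{theorem}\label{thm:group}
For all $\lambda,\mu\in g_0$ and $\alpha\in A$, we have
$$\boxed{e^{\BCH(\mu,\lambda)}=e^\mu\cc e^\lambda}\qquad\text{and}\qquad
\boxed{e^{\ad_\lambda}(\alpha)=(e^\lambda\star\alpha)\cc e^{-\lambda}}\ .$$
In particular, the exponential is an isomorphism from the gauge group onto $(\mathrm{G},\cc,1)$.
\end{theorem}

\begin{proof}
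Since $R$ is a morphism of Lie algebras, we have
$$\exp(R_{\BCH(\mu,\lambda)})=\exp(R_\mu)\exp(R_\lambda)\ ,\qquad
R_{e^{\ad_\lambda}(\alpha)}=\exp(R_\lambda)\,R_\alpha\exp(-R_\lambda)\ .$$
Apply these operators to $1$ and use Proposition~\ref{prop:flow}.
\end{proof}

\begin{remark}
These statements are Proposition~3, Theorem~2 and Proposition~5 of \cite{DSV}. Integration by right multiplications goes back to Agrachev--Gamkrelidze \cite{AG}, see also \cite{Man}. The derivative of the circle product already occurs in \cite{DSV}, where it serves to compute the gauge action. Another proof of the group law, through the symmetric coalgebra, is given in \cite[Theorem~3.9]{Ban13}.
\end{remark}

\section{Example: homotopy algebras as coderivations}\label{sec:operad}

In this section, we express both products of the convolution algebra as composites of linear maps. This identifies the Deligne groupoid and fixes the notation for the main proof.

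\medskip

Let $\cP$ be a Koszul operad and let $(V,d)$ be a chain complex. The cofree conilpotent coalgebra $C:=\Pa(V)$ is the direct sum of its weight components $C^{(w)}$, with $C^{(0)}=V$. The convolution pre-Lie algebra is
$$A:=\Hom_{\mathbb S}(\Pa,\End_V)\cong\Hom(C,V)=\prod_{w\ge0}\Hom(C^{(w)},V)\ ,$$
and its left unit is the projection $1\colon C\to V$. From now on, \emph{juxtaposition means composition of linear maps}.

We use the standard properties of cofree coalgebras \cite[Chapters~5, 6 and~10]{LV}. Every $x\in A$ equals $1D_x$ for a unique coderivation $D_x$ of $C$, and $x\star y=xD_y$. Every degree $0$ map $f\colon\Pa(W)\to V$ equals $1F_f$ for a unique morphism of coalgebras $F_f\colon\Pa(W)\to C$. A coderivation along $F_f$ is likewise determined by its composite with $1$. Since $F_fD_x$ and $D_yF_f$ are coderivations along $F_f$, we get
\begin{equation}\label{eq:cofree}
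\boxed{F_fD_x=D_yF_f\iff fD_x=yF_f}\ .
\end{equation}

A linear map $u$ defined on $V$ is identified with the weight $0$ map $u1$ defined on $C$, so that $uD_x=ux$ and $uF_f=uf$. On tensor factors, $D_u$ acts by the Leibniz rule and $F_u$ acts by $u^{\otimes n}$. In general, $D_x-D_{x_{(0)}}$ and $F_f-F_{f_{(0)}}$ strictly lower the weight. In particular, $F_f$ is invertible whenever $f_{(0)}$ is.

A \emph{$\cP_\infty$-algebra structure} on $(V,d)$ is an element $\alpha=d+\ba$ of degree $-1$ such that $\ba_{(0)}=0$ and $D_\alpha^2=0$. The latter condition amounts to $\alpha\star\alpha=0$, which is the Maurer--Cartan equation for $\ba$. An \emph{$\infty$-morphism} $f\colon\alpha\rightsquigarrow\beta$ is a degree $0$ map such that $F_fD_\alpha=D_\beta F_f$. It is an \emph{$\infty$-isotopy} if $f_{(0)}=\id$, and an \emph{$\infty$-quasi-isomorphism} if $f_{(0)}$ is a quasi-isomorphism.

\begin{lemma}\label{lem:circle}
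For all $x\in A$ and $f\in\mathrm{G}$, we have $x\cc f=xF_f$.
\end{lemma}

\begin{proof}
Write $f=e^\lambda$. The coderivation $D_\lambda$ is locally nilpotent, so $\exp(D_\lambda)$ is a morphism of coalgebras. Its composite with $1$ is $e^\lambda$, so it equals $F_f$. Now apply Proposition~\ref{prop:flow}.
\end{proof}

As in \cite{DSV}, we set $x\cc f:=xF_f$ for every degree $0$ map $f$. This is also the composition of $\infty$-morphisms. The \emph{Deligne groupoid} is the action groupoid of the gauge group on the Maurer--Cartan elements.

\begin{theorem}\label{thm:deligne}
The exponential identifies the Deligne groupoid with the groupoid of $\cP_\infty$-algebra structures on $(V,d)$ and $\infty$-isotopies between them.
\end{theorem}

\begin{proof}
Let $f=e^\lambda$. Theorem~\ref{thm:group} and Lemma~\ref{lem:circle} give $e^{\ad_\lambda}(\alpha)=fD_\alpha F_f^{-1}$. By \eqref{eq:cofree}, this equals $\beta$ exactly when $f$ is an $\infty$-isotopy $\alpha\rightsquigarrow\beta$. The compositions agree by Theorem~\ref{thm:group}.
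\end{proof}

\section{Homotopy transfer by gauge action}\label{sec:htt}

In this section, we prove the commutator identity for $\Psi$ and deduce the main theorem from it.

\medskip

Fix a $\cP_\infty$-algebra structure $\alpha=d+\ba$ on $V$ and a \emph{contraction} onto a chain complex $(H,d_H)$. The latter consists of chain maps $i\colon H\to V$ and $p\colon V\to H$ and a degree $1$ map $h\colon V\to V$ such that, with $\pi:=ip$,
$$dh+hd=\pi-\id_V\ ,\qquad pi=\id_H\ ,\qquad h^2=0\ ,\quad ph=0\ ,\quad hi=0\ .$$
Let $S$ be the operator on $C$ which acts on $n$ tensor factors by the symmetrized homotopy
$$h_n:=\frac1{n!}\sum_{\sigma\in\mathbb S_n}\sum_{k=1}^n
\sigma^{-1}\big(\id^{\otimes(k-1)}\otimes h\otimes\pi^{\otimes(n-k)}\big)\sigma\ .$$

\begin{definition}[\cite{DSV}]
The \emph{kernels} $\Phi,\Psi\in\mathrm{G}$ are the solutions of
$$\boxed{\Phi=1+h\ba F_\Phi}\qquad\text{and}\qquad\boxed{\Psi=1+\Psi D_{\ba}S}\ .$$
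The associated gauge transforms of $\alpha$ are $\hat\alpha:=(\Phi^{-1}\star\alpha)\cc\Phi$ and $\check\alpha:=(\Psi\star\alpha)\cc\Psi^{-1}$.
\end{definition}

Since $\ba_{(0)}=0$, each equation determines its solution weight by weight; for instance $\Psi=\sum_{k\ge0}1(D_{\ba}S)^k$. In \cite{DSV}, the term $\Psi D_{\ba}S$ is written $-h^*(\Psi\star\ba)$, where the minus sign cancels the Koszul sign of the pullback $h^*(y)=(-1)^{|y|}yS$. By Theorem~\ref{thm:deligne}, we have $\infty$-isotopies $\Phi\colon\hat\alpha\rightsquigarrow\alpha$ and $\Psi\colon\alpha\rightsquigarrow\check\alpha$.

\subsection{The commutator identity}
Consider the four coderivations
$$Q:=D_\alpha\ ,\qquad K:=D_h\ ,\qquad N:=D_{\id-\pi}\ ,\qquad E:=QK+KQ=D_{[\alpha,h]}\ .$$
The relations of the contraction give $K^2=0$ and $D_dK+KD_d=-N$. Thus $E+N$ strictly lowers the weight. Moreover $EQ=QE$, because $Q^2=0$.

The splitting $V=i(H)\oplus\ker p$ induces a decomposition $C=\bigoplus_{m\ge0}C_m$, where $m$ counts the tensor factors lying in $\ker p$. Both $K$ and $D_d$ preserve $C_m$, and $N$ acts on it as multiplication by $m$. Since $C_0$ is the image of $F_i$, we have
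\begin{equation}\label{eq:span}
C=\operatorname{im}F_i\oplus\operatorname{im}N\ .
\end{equation}

\begin{lemma}\label{lem:S}
On $C_0$ we have $S=K=0$, and on $C_m$ with $m\ge1$ we have $S=K/m$. Consequently, $\ker S=\ker K$ and $SD_dK=-K$.
\end{lemma}

\begin{proof}
Take a tensor with $m$ factors in $\ker p$ and $n-m$ factors in $i(H)$. Each $\sigma$ orders the factors; its terms apply $h$ to one factor and $\pi$ to all the later ones. Now $h$ kills $i(H)$, while $\pi$ kills $\ker p$ and fixes $i(H)$. So a term can only survive if $h$ falls on the last factor from $\ker p$, and then the other factors are unchanged. Each of these $m$ factors comes last in $n!/m$ orders, which proves the first assertion. The last one follows from $KD_dK=-NK$.
\end{proof}

\begin{lemma}\label{lem:key}
We have $\ \boxed{\Psi E=dh+h\alpha}$\,.
\end{lemma}

\begin{proof}
Compose the equation $\Psi=1+\Psi D_{\ba}S$ with $K$ and with $D_dK$. Since $SK=0$ and $SD_dK=-K$, we obtain
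$$\Psi K=h\qquad\text{and}\qquad\Psi D_dK=dh-\Psi D_{\ba}K\ .$$
The first equality gives $\Psi KQ=h\alpha$, and the second one says that $\Psi QK=dh$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The two gauge transforms of $\alpha$ are
$$\boxed{\hat\alpha=d+\pi\cc\ba\cc\Phi}\qquad\text{and}\qquad\boxed{\check\alpha=d+\ba\cc\Phi\cc\pi}\ .$$
The element
$$\beta:=d_H+p\cc\ba\cc\Phi\cc i=p\cc\hat\alpha\cc i=p\cc\check\alpha\cc i$$
is a $\cP_\infty$-algebra structure on $H$, and $i\colon\beta\rightsquigarrow\hat\alpha$ and $p\colon\check\alpha\rightsquigarrow\beta$ are $\infty$-morphisms. The composites
$$i_\infty:=\Phi\cc i\colon\beta\rightsquigarrow\alpha\qquad\text{and}\qquad p_\infty:=p\cc\Psi\colon\alpha\rightsquigarrow\beta$$
are $\infty$-quasi-isomorphisms extending $i$ and $p$, and $p_\infty\cc i_\infty=\id_H$.
\end{theorem}

\begin{proof}
Let $I:=F_{i_\infty}=F_\Phi F_i$ and $P:=F_{p_\infty}=F_pF_\Psi$.

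\smallskip\noindent
\emph{Step 1: the formula for $\hat\alpha$.}
The equation for $\Phi$ says that $\Phi^{-1}=1-h\ba$. From $\alpha Q=0$ we get $\ba Q=-d\ba$, so
$$\Phi^{-1}Q=d+\ba+hd\ba=d+(\pi-dh)\ba=d\Phi^{-1}+\pi\ba\ .$$
Composing with $F_\Phi$ gives $\hat\alpha=d+\pi\ba F_\Phi$. Hence $\hat\alpha F_i=i\beta$ and $p\hat\alpha F_i=\beta$. By \eqref{eq:cofree}, we have $D_{\hat\alpha}F_i=F_iD_\beta$. Since $F_i$ is injective, $D_\beta^2=0$. So $\beta$ is a $\cP_\infty$-algebra structure, $i$ is an $\infty$-morphism $\beta\rightsquigarrow\hat\alpha$, and $QI=ID_\beta$.

\smallskip\noindent
\emph{Step 2: the side conditions.}
We claim that
\begin{equation}\label{eq:side}
\Psi I=1I\ ,\qquad PI=\id\ ,\qquad PE=0\ .
\end{equation}
Since $h^2=0$ and $ph=0$, we have $h\Phi=h$ and $p\Phi=p$. Thus $hI=hi=0$, and \eqref{eq:cofree} with $x=0$ gives $KI=0$. By Lemma~\ref{lem:S}, $SI=0$, whence $\Psi I=1I$. It follows that $p_\infty\cc i_\infty=p\Psi I=p\Phi F_i=\id_H$, that is $PI=\id$. Finally, Lemma~\ref{lem:key} gives $p_\infty E=d_Hph+ph\alpha=0$. As $E$ is a coderivation, \eqref{eq:cofree} with $y=0$ gives $PE=0$.

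\smallskip\noindent
\emph{Step 3: the formula for $\check\alpha$.}
Since $\check\alpha F_\Psi=\Psi Q$ and $F_\Phi F_\pi F_\Psi=IP$, we must show that
$$z:=\Psi Q-d\Psi-\ba IP$$
is zero. Using \eqref{eq:side}, Lemma~\ref{lem:key}, and the relations $QE=EQ$, $\alpha Q=0$ and $QI=ID_\beta$, we find
\begin{align*}
zE&=(dh+h\alpha)Q-d(dh+h\alpha)=dh\alpha-dh\alpha=0\ ,\\
zI&=\Psi ID_\beta-d\Psi I-\ba I=1ID_\beta-\alpha I=1(ID_\beta-QI)=0\ .
\end{align*}
Suppose that $z$ vanishes in weights less than $w$. The maps $E+N$ and $I-F_i$ strictly lower the weight, so in weight $w$ these two equations become $z_{(w)}N=0$ and $z_{(w)}F_i=0$. By \eqref{eq:span}, $z_{(w)}=0$. Therefore $z=0$, and $\check\alpha=d+\ba F_\Phi F_\pi$.

This formula gives $p\check\alpha=\beta F_p$. So $p$ is an $\infty$-morphism $\check\alpha\rightsquigarrow\beta$ by \eqref{eq:cofree}, and $p\check\alpha F_i=\beta$. The maps $i_\infty$ and $p_\infty$ are now composites of $\infty$-morphisms, and their weight $0$ components are the quasi-isomorphisms $i$ and $p$.
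\end{proof}

\subsection{Explicit formulae}
The remaining assertions of \cite[Theorem~5 and Proposition~9]{DSV} follow by expanding these formulae. For a non-empty rooted tree $t$ whose root carries the subtrees $t_1,\dots,t_k$, with $k\ge0$, define recursively
$$t(\ba;h):=\{\ba;\,h\,t_1(\ba;h),\dots,h\,t_k(\ba;h)\}\ .$$
In other words, the vertices of $t$ carry $\ba$ and its edges carry $h$.

\begin{corollary}
With sums over the isomorphism classes of non-empty rooted trees, we have
$$\boxed{\beta=d_H+\sum_t\frac{p\,t(\ba;h)\cc i}{|\Aut t|}}\qquad\text{and}\qquad
\boxed{i_\infty=i+\sum_t\frac{h\,t(\ba;h)\cc i}{|\Aut t|}}\ .$$
\end{corollary}

\begin{proof}
Let $T=\sum_t t(\ba;h)/|\Aut t|$. If the root of $t$ carries $m_j$ copies of pairwise non-isomorphic trees $u_j$, then $|\Aut t|=\prod_jm_j!\,|\Aut u_j|^{m_j}$. So the multinomial formula gives $\ba\cc(1+hT)=T$. Thus $1+hT$ solves the equation defining $\Phi$, whence $\Phi=1+hT$ and $\ba\cc\Phi=T$.
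\end{proof}

\begin{corollary}\label{cor:idem}
We have
$$\pi\ba=\ba\iff\Phi=1\iff\hat\alpha=\alpha\ ,\qquad\quad
\ba\cc\pi=\ba\iff\Psi=1\iff\check\alpha=\alpha\ .$$
The operations $\alpha\mapsto\hat\alpha$ and $\alpha\mapsto\check\alpha$ are idempotent, and
$$\boxed{\check{\hat\alpha}=\hat{\check\alpha}=d+i\cc(\beta-d_H)\cc p}\ .$$
\end{corollary}

\begin{proof}
If $\pi\ba=\ba$, then $h\ba=0$, so $\Phi=1$. If $\ba F_\pi=\ba$, then $\ba S=0$ because $F_\pi S=0$, so $\Psi=1$. A trivial kernel fixes $\alpha$. Theorem~\ref{thm:main} closes both cycles of implications, and it shows that $\hat\alpha$ and $\check\alpha$ satisfy the respective first conditions. This gives idempotence. Finally, the $\Phi$-kernel of $\hat\alpha$ is $1$, and the $\Phi$-kernel $\Phi'$ of $\check\alpha$ satisfies $\pi\Phi'=\pi$. By Theorem~\ref{thm:main}, both double transforms are therefore equal to $d+\pi\ba F_\Phi F_\pi$.
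\end{proof}

\begin{remarks}\leavevmode
\begin{itemize}
\item[$\diamond$] The computation in Step~1, and the deduction of the two corollaries, follow \cite{DSV}. The factorization of $S$ through $K$ is known, see \cite{Ber} and \cite[Section~3]{EKS20}; the coderivation $K$ is also used in \cite[Appendix~B]{Jia}. Dividing by the number operator $N$ is the familiar device of the Poincar\'e lemma, and $E$ plays the role of the Laplacian in Hodge theory. Our contribution is Lemma~\ref{lem:key} and its use in Steps~2 and~3.

\item[$\diamond$] The fact that the perturbation series $\sum_kF_p(D_{\ba}S)^k$ is a morphism of coalgebras is the delicate point in \cite{Ber} and in \cite[Lemma~6(2)]{DSV}. Here it is a consequence. Indeed, $p_\infty K=0$ gives $PK=0$, and then $PQK=PE=0$. By Lemma~\ref{lem:S}, we get $PS=PQS=0$ and $D_dS+SD_d=F_\pi-\id$. Moreover $PF_\pi=F_p$, because $SF_\pi=0$. Hence $P=F_p+PD_{\ba}S$, so the series equals $P$.
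\end{itemize}
\end{remarks}

\section{Gauge triviality}\label{sec:trivial}

In this section, we deduce the criterion of \cite[Theorem~4]{DSV} from the main theorem.

\medskip

A \emph{transferred structure} for $\alpha$ is a $\cP_\infty$-algebra structure $\beta'$ on the homology $(H(V),0)$ which admits an $\infty$-quasi-isomorphism $\beta'\rightsquigarrow\alpha$.

\begin{theorem}\label{thm:trivial}
For a $\cP_\infty$-algebra structure $\alpha$ on $(V,d)$, these three conditions are equivalent:
\begin{enumerate}
\item $\alpha$ is gauge equivalent to the trivial structure $d$;
\item some transferred structure is zero;
\item all transferred structures are zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a contraction of $V$ onto $H(V)$, and let $\beta$ and $p_\infty$ be as in Theorem~\ref{thm:main}.

$(1)\Rightarrow(2)$. Compose $i\colon0\rightsquigarrow d$ with an $\infty$-isotopy $d\rightsquigarrow\alpha$ given by Theorem~\ref{thm:deligne}.

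$(2)\Rightarrow(3)$. For any transferred structure $f\colon\beta'\rightsquigarrow\alpha$, the weight $0$ component of $p_\infty\cc f$ is invertible, so $D_{\beta'}$ is conjugate to $D_\beta$. Hence if one transferred structure vanishes, they all do.

$(3)\Rightarrow(1)$. Here $\beta=0$, so $\check{\hat\alpha}=d$ by Corollary~\ref{cor:idem}.
\end{proof}

\begin{remark}
In \cite{DSV}, these conditions are also phrased by saying that the morphism of operads $\cP_\infty\to\End_V$ defined by $\alpha$ is homotopic to the trivial one. As in that paper, the translation is given by a theorem of Fresse \cite{Fre}: two such morphisms are homotopic exactly when the corresponding structures are $\infty$-isotopic. None of the proofs above uses it.
\end{remark}

\end{document}
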